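\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\Ric{{\mathrm{Ric}}}
\def\R{{\mathrm{R}}}
\def\Hess{{\mathrm{Hess}\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Geometric inequalities on shrinkers]
{A short proof of the equivalence of geometric inequalities on gradient
shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 58J35, 35P15.}
\keywords{shrinking Ricci soliton, logarithmic Sobolev inequality, heat kernel,
Faber-Krahn inequality, Rozenblum-Cwikel-Lieb inequality}

\begin{abstract}
We give a short proof of J.-Y. Wu's theorem that six inequalities for the operator
$-\Delta+\R/4$ are equivalent, and all valid, on a complete gradient shrinking Ricci
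soliton. The Gaussian heat kernel bound comes from the Faber-Krahn inequality by one
differential inequality, with no iteration. The Rozenblum-Cwikel-Lieb inequality comes
from evaluating the heat flow at a time that depends on the point. The sharp
logarithmic Sobolev inequality of Li and Wang is proved as well, without the Ricci flow.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
This paper gives a simple and self-contained proof of the main theorem of Wu \cite{Wu}
on geometric inequalities for Ricci solitons. By a \emph{shrinker} $(M,g,f)$ we mean a
complete connected $n$-dimensional Riemannian manifold with a smooth function $f$ such
that
\begin{equation}\label{sol}
\Ric+\Hess f=\tfrac12g.
\end{equation}
Let $\R$ be the scalar curvature. The function $\R+|\nabla f|^2-f$ is constant
\cite{Ham}, so we can normalize $f$ and define the entropy $\mu$ by
\begin{equation}\label{norm}
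\R+|\nabla f|^2=f,\qquad e^{\mu}=(4\pi)^{-\frac n2}\int_Me^{-f}dv.
\end{equation}
The inequalities concern the Schr\"odinger operator and quadratic form
\[
L=-\Delta+\frac{\R}{4},\qquad
Q(\varphi)=\int_M\Big(|\nabla\varphi|^2+\frac{\R}{4}\varphi^2\Big)dv.
\]
We write $H(x,y,t)$ for the minimal heat kernel of $L$, $\lambda_1(\Omega)$ for its
first Dirichlet eigenvalue in $\Omega$, and $|\Omega|$ for the volume of $\Omega$.
A \emph{test function} is a real Lipschitz function with compact support.

\vspace{.1in}

Li and Wang \cite{LW} proved that on every shrinker
\begin{equation}\label{LSI}
\int_M\varphi^2\ln\varphi^2dv\le4\tau Q(\varphi)-\mu-n-\frac n2\ln(4\pi\tau)
\end{equation}
for all $\tau>0$ and all test functions with $\|\varphi\|_2=1$. The case $\tau=1$ is due
to Carrillo and Ni \cite{CN}. The proof in \cite{LW} develops a maximum principle, a heat
kernel and the monotonicity of Perelman's entropy \cite{Pe} on the associated Ricci flow,
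whose curvature is not assumed bounded. From \eqref{LSI}, Wu \cite{Wu0} obtained a
Gaussian bound for $H$ and a Faber-Krahn inequality. In \cite{Wu} he showed that these
are equivalent to one another and to the Sobolev, Nash and Rozenblum-Cwikel-Lieb (RCL)
inequalities. His proof uses, among other tools, Marcinkiewicz interpolation and the
method of Li and Yau \cite{LY}.

\vspace{.1in}

Such equivalences are also known for general Markov generators; see \cite{BCLS,LS,FLS}.
Two steps carry most of the work. The first is the Gaussian factor. It is usually obtained
from weighted $L^p$ estimates with $p\to\infty$ (Davies \cite{Da}, Fabes and Stroock
\cite{FS}) or from a mean value inequality. It can also be added to an on-diagonal bound,
by an iteration over radii and times (Grigor'yan \cite{Gr97}, the method used in
\cite{Wu0}) or by the Phragm\'en-Lindel\"of theorem (Coulhon and Sikora \cite{CS}).
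The second step is the RCL inequality. The shortest earlier proof we know in this
generality is that of Frank \cite{Fr}, which passes from the heat kernel to a spectral
density bound, then to Rumin's Sobolev inequality for systems of functions \cite{Ru},
and then to the eigenvalue count.

\vspace{.1in}

We give direct arguments for these two steps and for \eqref{LSI}. The result is Theorem 1.1
of \cite{Wu}, which we state with a free constant $K$ in order to make ``equivalent up to
constants'' precise.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a compact or noncompact shrinker of dimension $n\ge3$, and let
$\alpha>4$. If one of the following properties holds with a constant $K>0$, then all six
hold with $C(n,\alpha)K$ in place of $K$.
\begin{itemize}
\item[(I)] Sobolev inequality: for all test functions $\varphi$,
\[
\|\varphi\|_{\frac{2n}{n-2}}^2\le K^{\frac2n}Q(\varphi).
\]
\item[(II)] Logarithmic Sobolev inequality: for all $\tau>0$ and all test functions with
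$\|\varphi\|_2=1$,
\[
\int_M\varphi^2\ln\varphi^2dv\le4\tau Q(\varphi)+\ln K-\frac n2\ln\frac{8e\tau}{n}.
\]
\item[(III)] Heat kernel bound: for all $x,y\in M$ and $t>0$,
\[
H(x,y,t)\le Kt^{-\frac n2}\exp\Big(-\frac{d^2(x,y)}{\alpha t}\Big).
\]
\item[(IV)] Faber-Krahn inequality: for all relatively compact open sets $\Omega$ with
smooth (possibly empty) boundary,
\[
\lambda_1(\Omega)\ge(K|\Omega|)^{-\frac2n}.
\]
\item[(V)] Nash inequality: for all test functions $\varphi$,
\[
\|\varphi\|_2^{2+\frac4n}\le K^{\frac2n}\|\varphi\|_1^{\frac4n}Q(\varphi).
\]
\item[(VI)] RCL inequality: for all $V\in L^1_{loc}(M)$ with
$V_-:=\max\{-V,0\}\in L^{n/2}(M)$,
\[
\mathcal N(L+V)\le K\int_MV_-^{\frac n2}dv,
\]
where $\mathcal N$ counts the non-positive $L^2$-eigenvalues with multiplicity.
\end{itemize}
Moreover, {\rm(II)}, {\rm(IV)} and {\rm(V)} hold with $K$ equal to
\[
K_0:=\Big(\frac{2}{n\pi e}\Big)^{\frac n2}e^{-\mu}.
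\]
Hence {\rm(III)} holds with $K=C(n,\alpha)e^{-\mu}$, and {\rm(I)} and {\rm(VI)} hold with
$K=C(n)e^{-\mu}$.
\end{theorem}

\begin{remark}
For $K=K_0$, property (II) is exactly \eqref{LSI}, and (IV) reads
$\lambda_1(\Omega)\ge\frac{n\pi e}{2}(e^\mu/|\Omega|)^{2/n}$. This implies the
inequality in \cite{Wu}, which has the smaller constant $2n\pi/e$.
\end{remark}

\begin{remark}
The proof of the equivalence uses the soliton equation only through $\R\ge0$.
The assumption $n\ge3$, implicit in \cite{Wu}, is needed for (I) and (VI). Our proof that
(II)--(V) hold on shrinkers works in every dimension.
\end{remark}

The equivalence is proved by a single cycle,
\[
\mathrm{(I)\Rightarrow(II)\Rightarrow(V)\Rightarrow(IV)\Rightarrow(III)
\Rightarrow(VI)\Rightarrow(I)}.
\]
The first three arrows and the last are classical \cite{BCLS,FLS}. They take a few lines
each and preserve $K$. The remaining ingredients, and their sources, are as follows.
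\begin{itemize}
\item[(1)] For \eqref{LSI} we run the Bakry-\'Emery argument \cite{BE} on the fixed
manifold and keep the trace of the Hessian term. The resulting inequalities close up
because $f-\frac n2$ is an eigenfunction of the drift Laplacian. The monotone quantity is
Perelman's entropy optimized over the scale. On $\mathbb R^n$ it is the familiar product
of Fisher information and entropy power; see \cite{Vi,BL,BGG,LL} for related uses of the
dimension. The relation between the drift heat flow and the Ricci flow of a shrinker
is studied in \cite{WW}.
\item[(2)] For (III) $\Rightarrow$ (VI) we compare $\varphi(x)$ with
$(e^{-tL}\varphi)(x)$ at $t=1/(2V_-(x))$. This is a heat flow version of Cwikel's
splitting \cite{Cw}, which Hundertmark, Kunstmann, Ried and Vugalter \cite{HKRV} reduced
on $\mathbb R^n$ to a Cauchy-Schwarz bound for maximal Fourier multipliers. Here that
bound is just the fundamental theorem of calculus and the energy identity. The use of
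$Q$-orthonormal functions is taken from \cite{Ru,Fr}.
\item[(3)] For (IV) $\Rightarrow$ (III) we differentiate the $L^2$-norm with a Gaussian
weight. This norm, the truncation at one level and the final use of the semigroup identity
all appear in Grigor'yan's work \cite{Gr94,Gr97}. Our observation is that $\alpha>4$ leaves
a damping term which controls the mass far from the pole, while (IV) controls the mass
near it. Thus no iteration and no prior on-diagonal bound are needed.
\end{itemize}

Section \ref{sec2} lists the standard facts we use and proves \eqref{LSI}.
Section \ref{sec3} proves (III) $\Rightarrow$ (VI) $\Rightarrow$ (I), and
Section \ref{sec4} closes the cycle.

\section{Basic formulas and logarithmic Sobolev inequality}\label{sec2}
We quote two facts about shrinkers. By Chen \cite{Ch}, $\R\ge0$. By Cao and Zhou
\cite{CZ}, for a fixed $p\in M$ there is a constant $c$ such that
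\[
\tfrac14(d(p,x)-c)_+^2\le f(x)\le\tfrac14(d(p,x)+c)^2,
\qquad |B(p,r)|\le c\,r^n\quad(r\ge1).
\]
In particular $f$ is proper, and $f\in L^2(\nu)$ for the probability measure
\[
d\nu=Z^{-1}e^{-f}dv,\qquad Z=(4\pi)^{\frac n2}e^\mu.
\]
Put $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. The trace of \eqref{sol},
together with \eqref{norm} and $\R\ge0$, gives
\begin{equation}\label{ids}
\Delta f=\frac n2-\R,\qquad\Delta_ff=\frac n2-f,\qquad|\nabla f|^2\le f.
\end{equation}

We also use the basic properties of heat semigroups; see \cite{DaB,GrB}. By completeness,
$\Delta_f$ is essentially self-adjoint on $C_0^\infty(M)\subset L^2(\nu)$, with form
domain $W^{1,2}(\nu)$. Its kernel consists of the constants, and its semigroup preserves
positivity. The operator $L$ is defined by the closure of $Q$ on $C_0^\infty(M)$, and we
denote its form domain by $\mathcal D$. Since $\R\ge0$, the kernel $H$ of $e^{-tL}$ is the
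increasing limit of the Dirichlet kernels $H_\Omega$ along an exhaustion by relatively
compact smooth domains (take $\Omega=M$ if $M$ is compact). These kernels are smooth,
nonnegative and symmetric, satisfy the semigroup identity, and have integral at most $1$
in each space variable.

Taking the infimum over $\tau$, that is, putting $\tau=n/(8Q(\varphi))$, shows that (II)
is the same as
\begin{equation}\label{opt}
\exp\Big(\frac2n\int_M\varphi^2\ln\varphi^2dv\Big)\le K^{\frac2n}Q(\varphi)
\qquad\text{whenever }\|\varphi\|_2=1.
\end{equation}

\begin{proposition}[Li and Wang \cite{LW}]\label{prLSI}
On every shrinker, \eqref{opt} holds with $K=K_0$.
\end{proposition}

\begin{proof}
A test function can be approximated uniformly and in $W^{1,2}$ by smooth functions
supported in a fixed compact set, so let $\varphi\in C_0^\infty(M)$. Put
$\psi=Z^{1/2}e^{f/2}\varphi$, so that $\psi^2d\nu=\varphi^2dv$. For $0<a<1$ let
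\[
u=e^{t\Delta_f}u_0,\qquad u_0=a+(1-a)\psi^2.
\]
Then $a\le u\le\max u_0$ and $\int_Mu\,d\nu=1$. Set $w=|\nabla u|^2/u$ and
\[
S=\int_Mu\ln u\,d\nu,\qquad I=\int_Mw\,d\nu,\qquad
m=\int_M\Big(f-\frac n2\Big)u\,d\nu.
\]
Since $\Delta_fu_0\in C_0^\infty(M)$, the function
$\partial_tu=e^{t\Delta_f}\Delta_fu_0$ is bounded, and $t\mapsto u$ is $C^1$ from
$[0,\infty)$ to $W^{1,2}(\nu)$. So we may differentiate under these three integrals.
Self-adjointness and \eqref{ids} give
\begin{equation}\label{first}
S'=-I,\qquad m'=-m,\qquad m=\int_M\langle\nabla f,\nabla u\rangle d\nu.
\end{equation}

The Bochner formula and \eqref{sol} give
\begin{equation}\label{boch}
(\partial_t-\Delta_f)w=-w-2u\,|\Hess\ln u|^2.
\end{equation}
To integrate this, let $\chi_k=\eta(f/k)\in C_0^\infty(M)$, where $\eta$ is smooth and
non-increasing, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. By \eqref{ids},
\[
\Delta_f\chi_k=\eta'(f/k)\,\frac{n/2-f}{k}+\eta''(f/k)\,\frac{|\nabla f|^2}{k^2}
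\]
is bounded uniformly in $k\ge1$ and tends to $0$ pointwise. As $w\in L^1(\nu)$, we get
$\int\chi_k\Delta_fw\,d\nu=\int w\Delta_f\chi_k\,d\nu\to0$. Integrating \eqref{boch}
against $\chi_k$ and letting $k\to\infty$ therefore yields
\[
I'+I=-2\int_Mu\,|\Hess\ln u|^2d\nu
\le-\frac2n\Big(\int_Mu\,\Delta\ln u\,d\nu\Big)^2=-\frac2n(I-m)^2.
\]
Here we used the Cauchy-Schwarz inequality, and then \eqref{first} with the identity
$u\Delta\ln u=\Delta_fu+\langle\nabla f,\nabla u\rangle-w$. For $F:=I-m+\frac n2$, this
and \eqref{first} say that
\[
F'\le-\frac2n(I-m)F=\frac2n(S-m)'F.
\]
Hence $Fe^{-\frac2n(S-m)}$ is non-increasing. As $t\to\infty$, the spectral theorem gives
$u\to1$ in $L^2(\nu)$, so $S\to0$ and $m\to0$. Since $I\ge0$, it follows that
\begin{equation}\label{stam}
F(0)\ge\frac n2\exp\Big(\frac2n\big(S(0)-m(0)\big)\Big).
\end{equation}

Finally let $a\to0$. Then $m(0)\to m_0:=\int_M(f-\frac n2)\varphi^2dv$ and
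\[
S(0)-m(0)\to\int_M\varphi^2\ln\varphi^2dv+\ln Z+\frac n2.
\]
Integrating by parts and using $|\nabla f|^2-2\Delta f=\R+f-n$, we also have
\[
I(0)\le4\int_M|\nabla\psi|^2d\nu=\int_M|2\nabla\varphi+\varphi\nabla f|^2dv
=4Q(\varphi)+m_0-\frac n2.
\]
Thus \eqref{stam} gives
$4Q(\varphi)\ge\frac{ne}{2}Z^{2/n}\exp\big(\frac2n\int_M\varphi^2\ln\varphi^2dv\big)$.
This is the claim, because $\frac{ne}{8}Z^{2/n}=K_0^{-2/n}$.
\end{proof}

\section{Rozenblum-Cwikel-Lieb inequality}\label{sec3}
We first prove the eigenvalue bound in variational form. This form applies directly
on $M$ and includes the eigenvalue zero.

\begin{proposition}\label{prRCL}
Assume that $n\ge3$ and $H(x,x,t)\le Kt^{-n/2}$ for all $x\in M$ and $t>0$. Let
$0\le W\in L^{n/2}(M)$, and let $X\subset\mathcal D$ be a subspace on which
$Q(\varphi)\le\int_MW\varphi^2dv$. Then
\[
\dim X\le\frac{8K}{n-2}\int_MW^{\frac n2}dv.
\]
\end{proposition}

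\begin{proof}
Write $h=H(x,\cdot,t)$, so that $(e^{-tL}\varphi)(x)=\langle\varphi,h\rangle$ in $L^2(M)$.
Since $\|h\|_2^2=H(x,x,2t)\to0$ as $t\to\infty$, the kernel of $L$ is trivial, and $Q$ is
positive definite. Take any $Q$-orthonormal $\varphi_1,\dots,\varphi_N\in X$ and put
$u_j=e^{-tL}\varphi_j$. By the spectral theorem, $h$ lies in the domain of $L^{-1/2}$, with
\[
\|L^{-\frac12}h\|_2^2=\int_0^\infty\langle h,e^{-sL}h\rangle ds
=\int_{2t}^\infty H(x,x,s)ds<\infty.
\]
As $u_j(x,t)=\langle L^{1/2}\varphi_j,L^{-1/2}h\rangle$, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{j=1}^Nu_j^2(x,t)\le\int_{2t}^\infty H(x,x,s)ds\le\frac{2K}{n-2}(2t)^{1-\frac n2}.
\end{equation}

Next let $G_j(x)=\int_0^\infty|\partial_su_j(x,s)|^2ds$. The energy identity reads
\[
\int_MG_j\,dv=\int_0^\infty\|Le^{-sL}\varphi_j\|_2^2\,ds=\frac12Q(\varphi_j)=\frac12.
\]
So for almost every $x$, $G_j(x)$ is finite and $u_j(x,s)$ has a limit as $s\to0$. This
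limit is $\varphi_j(x)$ almost everywhere, because $u_j\to\varphi_j$ in $L^2$. For such $x$
and \emph{every} $t>0$, the Cauchy-Schwarz inequality gives
$|\varphi_j(x)-u_j(x,t)|^2\le tG_j(x)$, and hence
\[
\varphi_j^2(x)\le2u_j^2(x,t)+2tG_j(x).
\]
Where $W(x)>0$, choose $t=1/(2W(x))$, sum over $j$ and use \eqref{bessel}. We obtain
\[
W\sum_{j=1}^N\varphi_j^2\le\frac{4K}{n-2}W^{\frac n2}+\sum_{j=1}^NG_j,
\]
which is trivially true where $W=0$. Since $\int_MW\varphi_j^2dv\ge1$, integration gives
\[
N\le\frac{4K}{n-2}\int_MW^{\frac n2}dv+\frac N2.\qedhere
\]
\end{proof}

\begin{remark}
Keeping the middle term of \eqref{bessel} gives
$\dim X\le4\int_MW(x)\int_{1/W(x)}^\infty H(x,x,s)\,ds\,dv(x)$. Bounds of this form
are known from Lieb's path integral method; see \cite{Lieb,MV}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}: {\rm(III) $\Rightarrow$ (VI)}]
We first check that $L+V$ is well defined. For $W=2(V_--k)_+$ with $k$ large, the bound in
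Proposition \ref{prRCL} is less than $1$. Hence
$\int_MV_-\varphi^2dv\le\frac12Q(\varphi)+k\|\varphi\|_2^2$ on $\mathcal D$. So the form
$Q(\varphi)+\int_MV\varphi^2dv$ is closed and bounded below on $\mathcal D\cap L^2(V_+dv)$,
and it defines $L+V$.

This form is non-positive on the linear span $X$ of the eigenfunctions with non-positive
eigenvalues. Thus $Q(\varphi)\le\int_MV_-\varphi^2dv$ on $X$, and Proposition \ref{prRCL}
gives (VI) with the constant $8K/(n-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: {\rm(VI) $\Rightarrow$ (I)}]
Let $\varphi$ be a test function with $\|\varphi\|_{2n/(n-2)}=1$, and put
$W=a|\varphi|^{4/(n-2)}$ with $0<a<K^{-2/n}$. By (VI), $\mathcal N(L-W)\le Ka^{n/2}<1$.
Since $W$ is bounded and compactly supported, the theorems of Rellich and Weyl show that
the negative spectrum of $L-W$ consists of eigenvalues. It is therefore empty, and
$Q(\varphi)\ge\int_MW\varphi^2dv=a$. Now let $a\to K^{-2/n}$.
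\end{proof}

\section{Equivalence of geometric inequalities}\label{sec4}
It remains to go from (I) to (III).

\begin{proof}[Proof of Theorem \ref{main}]
(I) $\Rightarrow$ (II) $\Rightarrow$ (V) $\Rightarrow$ (IV):
Let $\varphi$ be a test function with $\|\varphi\|_2=1$ that vanishes outside $\Omega$.
Then
\[
\|\varphi\|_{\frac{2n}{n-2}}^2\ \ge\ \exp\Big(\frac2n\int_M\varphi^2\ln\varphi^2dv\Big)
\ \ge\ \|\varphi\|_1^{-\frac4n}\ \ge\ |\Omega|^{-\frac2n}.
\]
The first two steps are Jensen's inequality for the probability measure $\varphi^2dv$,
applied to $|\varphi|^{4/(n-2)}$ and to $|\varphi|^{-1}$. The third is the Cauchy-Schwarz
inequality. In view of \eqref{opt}, properties (I), (II), (V) and (IV) say that
$K^{2/n}Q(\varphi)$ dominates the first, second, third and fourth term respectively.
So each implies the next, with the same $K$.

\vspace{.1in}

(IV) $\Rightarrow$ (III):
Approximating the support from outside by smooth open sets, we see from (IV) that every
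nonzero test function satisfies
\begin{equation}\label{FK}
Q(\varphi)\ge\big(K\,|\operatorname{supp}\varphi|\big)^{-\frac2n}\|\varphi\|_2^2.
\end{equation}
Set
\[
\delta=1-\frac4\alpha,\qquad b=\frac n\delta,\qquad K_1=64\,e^{2b}(2n)^{\frac n2}K.
\]
Fix a relatively compact smooth domain $\Omega$ and a small ball
$B=B(y,\sqrt\varepsilon)\subset\Omega$. For $t>\varepsilon$ let
\[
u(x,t)=\frac1{|B|}\int_BH_\Omega(x,z,t-\varepsilon)\,dv(z),
\]
so that $u\ge0$ and $\int_\Omega u\,dv\le1$. Define
\[
\xi=\frac{d^2(x,y)}{\alpha t},\qquad w=e^\xi u,\qquad E(t)=\int_\Omega w^2dv.
\]
Extended by zero, $w(\cdot,t)$ is a test function. The function $E$ is $C^1$ for
$t>\varepsilon$ and extends continuously to $t=\varepsilon$, with
$E(\varepsilon)\le e^{2/\alpha}/|B|=O(\varepsilon^{-n/2})$. Almost everywhere,
\[
\langle\nabla u,\nabla(e^{2\xi}u)\rangle=|\nabla w|^2-|\nabla\xi|^2w^2,
\qquad\partial_t\xi+|\nabla\xi|^2=-\frac{\delta\xi}{t}.
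\]
So the equation $\partial_tu=-Lu$ and integration by parts give
\begin{equation}\label{energy}
-E'=2Q(w)+\frac{2\delta}{t}\int_\Omega\xi w^2dv.
\end{equation}
Both terms on the right are nonnegative. We claim that
\begin{equation}\label{claim}
-E'(t)\ge\frac ntE(t)\qquad\text{whenever}\quad E(t)\ge K_1t^{-\frac n2}.
\end{equation}

If $\int_{\{\xi>b\}}w^2dv\ge E/2$, the last term of \eqref{energy} is at least
$\delta bE/t=nE/t$, as required. Otherwise, put $s=e^{-b}E/8$ and $\varphi=(w-s)_+$.
Since $w^2\le\varphi^2+2sw$ and $\int_{\{\xi\le b\}}w\,dv\le e^b$,
\[
\frac E2\le\int_{\{\xi\le b\}}w^2dv\le\|\varphi\|_2^2+2se^b=\|\varphi\|_2^2+\frac E4.
\]
Also $|\operatorname{supp}\varphi|\le|\{w\ge s\}|\le E/s^2=64e^{2b}/E$, and
$Q(w)\ge Q(\varphi)$ because $\R\ge0$. By \eqref{energy}, \eqref{FK} and the choice
of $K_1$,
\[
-E'\ge2Q(\varphi)\ge\frac E2\Big(\frac{E}{64e^{2b}K}\Big)^{\frac2n}\ge\frac ntE.
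\]
This proves \eqref{claim}.

By \eqref{claim}, $t^nE(t)$ is non-increasing on every interval where it exceeds the
increasing function $K_1t^{n/2}$. Therefore
\[
t^nE(t)\le\max\big\{\varepsilon^nE(\varepsilon),\,K_1t^{\frac n2}\big\}
\qquad\text{for all }t>\varepsilon.
\]
As $\varepsilon\to0$, we have $\varepsilon^nE(\varepsilon)\to0$ and
$u(x,t)\to H_\Omega(x,y,t)$. Using Fatou's lemma and then letting $\Omega$ exhaust $M$,
we find that for all $y\in M$ and $t>0$,
\[
\int_MH^2(x,y,t)\,e^{\frac{2d^2(x,y)}{\alpha t}}dv(x)\le K_1t^{-\frac n2}.
\]
We apply this at time $t/2$. Since $d^2(x,y)\le2d^2(z,x)+2d^2(z,y)$, the semigroup
identity and the Cauchy-Schwarz inequality yield
\begin{align*}
e^{\frac{d^2(x,y)}{\alpha t}}H(x,y,t)
&\le\int_MH(z,x,\tfrac t2)\,e^{\frac{2d^2(z,x)}{\alpha t}}\,
H(z,y,\tfrac t2)\,e^{\frac{2d^2(z,y)}{\alpha t}}dv(z)\\
&\le K_1(t/2)^{-\frac n2}.
\end{align*}
This is (III), with the constant $64(4n)^{n/2}e^{2n\alpha/(\alpha-4)}K$.

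\vspace{.1in}

Together with Section \ref{sec3}, this closes the cycle and proves the equivalence.
By Proposition \ref{prLSI}, (II) holds with $K=K_0$, and hence so do (V) and (IV).
Then (III) holds with $K=C(n,\alpha)e^{-\mu}$ for every $\alpha>4$. Taking $\alpha=5$
gives (VI) and (I) with $K=C(n)e^{-\mu}$.
\end{proof}

\end{document}
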